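\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[bookmarks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ol}{\overline}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[An elementary approach to the principal eigenvalue]{Time-periodic nonlocal dispersal operators: an elementary approach to the principal eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note concerns the nonlocal dispersal operator
$$
L_{\Om}[v]=-v_{t}+D\left[\int_{\Om}J(x-y)v(t,y)dy-v\right]+a(t,x)v
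$$
with a time-periodic coefficient on a bounded domain. Shen and Vo proved that, under a non-integrability condition on the time average of $a$, the operator $-L_{\Om}$ has a principal eigenvalue, and that it equals both generalized principal eigenvalues. We give a short, self-contained proof. We first bound the period map from above and below by a multiplication operator plus an operator of rank one. We then use the two bounds together to reduce the spectral problem to one scalar equation. No theorem of Krein--Rutman type, no Fredholm theory and no compactness in function spaces is needed.
\end{abstract}

\subjclass[2020]{Primary 47G20, 45C05; secondary 47B65, 35B50}
\keywords{Nonlocal dispersal operator, principal eigenvalue, generalized principal eigenvalue, period map, rank-one splitting}

\maketitle

\tableofcontents

\section{Introduction and main results}

We consider the time-periodic nonlocal dispersal operator
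\begin{equation}\label{operator}
L_{\Om}[v](t,x)=-v_{t}(t,x)+D\left[\int_{\Om}J(x-y)v(t,y)dy-v(t,x)\right]+a(t,x)v(t,x)
\end{equation}
on $\R\times\ol{\Om}$, where $\Om\subset\R^{N}$ is a nonempty, bounded, connected open set and $D>0$. Our assumptions on the kernel and the coefficient are the following.
\begin{itemize}
\item[\bf(H1)] $J\in C(\R^{N})$, $J\geq0$ and $J(0)>0$.
\item[\bf(H2)] $a\in C(\R\times\ol{\Om})$ is real-valued and $T$-periodic in $t$ for some $T>0$.
\end{itemize}
The operator \eqref{operator} arises when a KPP model with long-range dispersal and seasonal growth is linearized at zero. Its spectrum determines whether a small population grows or declines (see \cite{RS12,SV}).

Let $\XX_{\Om}$ be the space of real functions $v$ on $\R\times\ol{\Om}$ that are $T$-periodic in $t$, with $v$ and $v_{t}$ continuous, and put
$$
\XX_{\Om}^{+}=\{v\in\XX_{\Om}:v\geq0\},\qquad \XX_{\Om}^{++}=\{v\in\XX_{\Om}:v>0\text{ on }\R\times\ol{\Om}\}.
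$$
As usual, $L_{\Om}$ acts in the space of complex continuous $T$-periodic functions with the sup norm, and its domain is $\XX_{\Om}+i\XX_{\Om}$. The number
$$
\la_{1}(-L_{\Om})=\inf\{\Re\la:\la\in\si(-L_{\Om})\}
$$
is the \textit{principal spectrum point}. It is said to be the \textit{principal eigenvalue} when it is isolated in $\si(-L_{\Om})$ and has an eigenfunction in $\XX_{\Om}^{+}$. The \textit{generalized principal eigenvalues}, modelled on \cite{BNV94}, are
\begin{equation}\label{generalized}
\begin{split}
\la_{p}(-L_{\Om})&=\sup\left\{\la\in\R:(L_{\Om}+\la)[\psi]\leq0\text{ for some }\psi\in\XX_{\Om}^{++}\right\},\\
\la_{p}'(-L_{\Om})&=\inf\left\{\la\in\R:(L_{\Om}+\la)[\psi]\geq0\text{ for some }\psi\in\XX_{\Om}^{++}\right\}.
\end{split}
\end{equation}
We also write
$$
a_{T}(x)=\frac{1}{T}\int_{0}^{T}a(t,x)dt,\qquad\la_{*}=D-\max_{\ol{\Om}}a_{T}.
$$

A principal eigenvalue can fail to exist, even when $a$ does not depend on $t$. For that case, Coville \cite{Cov10} gave counterexamples and a sufficient condition for existence. The periodic case was studied by Hutson, Shen and Vickers \cite{HSV08}, and then by Rawal and Shen, who found the following criterion.

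\begin{theorem}[\cite{RS12}]\label{thm-RS}
The number $\la_{1}(-L_{\Om})$ is the principal eigenvalue exactly when $\la_{1}(-L_{\Om})<\la_{*}$. In that case its eigenspace is spanned by an element of $\XX_{\Om}^{++}$.
\end{theorem}

From this criterion, Shen and Vo derived a condition that involves only $a_{T}$. The resulting theorem is the first main result of \cite{SV}, and the others there are built on it. Our purpose is to prove it directly.

\begin{thmx}[Existence and characterizations of the principal eigenvalue]\label{thm-main}
Assume {\bf(H1)}, {\bf(H2)} and, with the convention $1/0=\infty$,
\begin{equation}\label{condition}
\int_{\Om}\frac{dx}{\max_{\ol{\Om}}a_{T}-a_{T}(x)}=\infty.
\end{equation}
Then $\la_{1}(-L_{\Om})$ is the principal eigenvalue of $-L_{\Om}$, and
$$
\la_{1}(-L_{\Om})=\la_{p}(-L_{\Om})=\la_{p}'(-L_{\Om}).
$$
\end{thmx}

In \cite{SV}, the boundary of $\Om$ is smooth and the integrand in \eqref{condition} is required not to lie in $L^{1}_{loc}(\ol{\Om})$. This is the same condition, since $\ol{\Om}$ is compact. The smoothness of $\partial\Om$ and the further assumptions made there on $J$ (symmetry, compact support, unit mass) will not be used.

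The earlier proofs known to us rest on the general spectral theory of positive operators. The one in \cite{SV} estimates the powers of an auxiliary operator and then applies Theorem \ref{thm-RS}, which depends in turn on B\"urger's perturbation theorem for positive semigroups \cite{Bu88}. Later existence results, which also cover systems, use a generalized Krein--Rutman theorem \cite{LZZ19} or Thieme's theory of resolvent positive operators \cite{FLRX24,WLSV26}; see the introduction of \cite{ZZ26} for an overview. Related periodic equations have been treated by Harris's method \cite{El23}.

We use none of these results. The proof starts from a two-sided estimate for the period map $P$. After the normalization $\la_{*}=0$, it reads
$$
hu+c\int_{\Om}u\leq Pu\leq hu+C\int_{\Om}u,\qquad u\geq0,
$$
where $h$ is a function with maximum $1$ and $0<c\leq C$. The lower bound and \eqref{condition} show that the spectral radius $r(P)$ exceeds $1$. The two bounds together show that $Qu:=Pu-c\int_{\Om}u$ satisfies
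\begin{equation}\label{key}
0\leq Q\leq(1-\theta)P+\theta I,\qquad\theta=c/C.
\end{equation}
Thus $P$ is a rank-one perturbation of an operator with a strictly smaller spectral radius. The outer part of its spectrum is therefore given by one scalar analytic equation, and the eigenfunction by a Neumann series. From spectral theory we need only this series, Gelfand's formula, and the fact that a bounded operator has nonempty compact spectrum. Theorem \ref{thm-RS} is obtained as a by-product (Remark \ref{rem-RS}).

Several ingredients are borrowed. Subtracting a rank-one minorant to obtain a scalar equation is the splitting method of Athreya and Ney \cite{AN78} and Nummelin \cite{Nu84}. Its closest use to ours is by Chino, Kinjo and Oizumi \cite{CKO26}, who treat abstract positive operators and refer to the theory of quasi-compactness. The test function $1/(\rho-h)$ below is familiar from Kingman's mutation--selection model \cite{Ki78} and from the time-independent theory \cite{Cov10}. The comparison argument in Section \ref{sec-supinf} is a condensed form of those in \cite{SV} and in Su, Li, Lou and Yang \cite{SLLY20}; the latter paper proves the equalities in Theorem \ref{thm-main} even without \eqref{condition}. The step we have not seen elsewhere is the passage from the two-sided estimate to \eqref{key}, which takes the place of compactness.

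\medskip

\textbf{Organization of the paper.} Section \ref{sec-existence} contains the estimate for the period map and the construction of the principal eigenvalue. Section \ref{sec-supinf} identifies this eigenvalue with the quantities in \eqref{generalized}.

\section{Period map and principal eigenvalue}\label{sec-existence}

This section establishes the first assertion of Theorem \ref{thm-main}, in the following form.

\begin{theorem}\label{thm-existence}
Assume {\bf(H1)}, {\bf(H2)} and \eqref{condition}. Then $\la_{1}(-L_{\Om})$ is an isolated point of $\si(-L_{\Om})$ and has an eigenfunction in $\XX_{\Om}^{++}$.
\end{theorem}

Adding a constant to $a$ translates $\si(-L_{\Om})$ and $\la_{*}$ by the same amount and does not affect \eqref{condition}. So we assume throughout this section that $\la_{*}=0$, and set
$$
b(t,x)=a(t,x)-D,\qquad h(x)=e^{\int_{0}^{T}b(t,x)dt}=e^{-T[\max_{\ol{\Om}}a_{T}-a_{T}(x)]}.
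$$
Then $h$ is continuous and positive, and $\max_{\ol{\Om}}h=1$.

Let $X=C(\ol{\Om};\mathbb{C})$ with the sup norm, and let $\one\in X$ be the constant function $1$. For bounded operators on $X$, we write $S\geq0$ if $S$ preserves nonnegative functions, and $S\leq S'$ if $S'-S\geq0$. If $S\geq0$, then $\|S\|=\|S\one\|_{\infty}$. Hence Gelfand's formula $r(S)=\lim_{n}\|S^{n}\|^{1/n}$ gives
\begin{equation}\label{monotone}
0\leq S\leq S'\quad\Longrightarrow\quad r(S)\leq r(S').
\end{equation}

Put $Ku=D\int_{\Om}J(\cdot-y)u(y)dy$ and $A(t)u=Ku+b(t,\cdot)u$, so that $L_{\Om}=-\partial_{t}+A(t)$. The operators $A(t)$ are bounded on $X$ and norm continuous in $t$. Let $\Phi(t)$, $t\in\R$, solve the linear ordinary differential equation $\Phi'=A(t)\Phi$ with $\Phi(0)=I$. The \textit{period map} is $P=\Phi(T)$.

The proof of Theorem \ref{thm-existence} needs two propositions. The first is the two-sided estimate.

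\begin{proposition}\label{prop-estimate}
Assume {\bf(H1)} and {\bf(H2)}. For $t\geq0$, the operator $\Phi(t)$ preserves strictly positive functions. Moreover, there are constants $0<c\leq C$ such that
\begin{equation}\label{two-sided}
hu+c\int_{\Om}u\leq Pu\leq hu+C\int_{\Om}u\qquad\text{for all }0\leq u\in X.
\end{equation}
\end{proposition}

\begin{proof}
Let $\beta=\sup|b|$, and let $E(t,s)$ be multiplication by $e^{\int_{s}^{t}b(\tau,\cdot)d\tau}$. For $t\geq0$, define
$$
\Phi_{0}(t)=E(t,0),\qquad\Phi_{n+1}(t)=\int_{0}^{t}E(t,s)K\Phi_{n}(s)ds.
$$
Since $K\geq0$ and $e^{-\beta(t-s)}I\leq E(t,s)\leq e^{\beta(t-s)}I$ for $s\leq t$, induction gives
\begin{equation}\label{terms}
e^{-\beta t}\frac{t^{n}K^{n}}{n!}\leq\Phi_{n}(t)\leq e^{\beta t}\frac{t^{n}K^{n}}{n!},\qquad n\geq0.
\end{equation}
So $\sum_{n\geq0}\Phi_{n}(t)$ converges in norm, locally uniformly in $t$. The sum satisfies the variation of constants equation $\Phi(t)=E(t,0)+\int_{0}^{t}E(t,s)K\Phi(s)ds$, and is therefore $\Phi(t)$. In particular $\Phi(t)\geq E(t,0)$, which proves the first assertion.

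For $n\geq1$, the operator $K^{n}$ has the continuous nonnegative kernel
$$
k_{n}(x,y)=D^{n}\int_{\Om^{n-1}}J(x-x_{1})J(x_{1}-x_{2})\cdots J(x_{n-1}-y)\,dx_{1}\cdots dx_{n-1},
$$
where $k_{1}(x,y)=DJ(x-y)$. As $k_{n}\leq\|k_{1}\|_{\infty}^{n}|\Om|^{n-1}$ on $\ol{\Om}\times\ol{\Om}$, the function $k=\sum_{n\geq1}T^{n}k_{n}/n!$ is continuous there. It is also strictly positive. Indeed, $\Om$ is connected, so any $x,y\in\ol{\Om}$ can be joined by a finite chain $x,x_{1},\dots,x_{n-1},y$ with $x_{i}\in\Om$ and with all steps in a ball about $0$ on which $J>0$. For this $n$, the integrand above is positive near $(x_{1},\dots,x_{n-1})$, so $k_{n}(x,y)>0$.

Now sum \eqref{terms} over $n\geq1$ at $t=T$. Since $\Phi_{0}(T)u=hu$, we obtain \eqref{two-sided} with $c=e^{-\beta T}\min k$ and $C=e^{\beta T}\max k$.
\end{proof}

The second proposition is the heart of the argument.

\begin{proposition}\label{prop-perron}
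Let $P$ be a bounded operator on $X$ satisfying \eqref{two-sided} with $0\leq h\leq1$ and $0<c\leq C$. If $r:=r(P)>1$, then $r$ is an isolated point of $\si(P)$ and has a strictly positive eigenfunction.
\end{proposition}

\begin{proof}
Put $\ell(u)=c\int_{\Om}u$, $Qu=Pu-\ell(u)\one$ and $\theta=c/C\in(0,1]$. For $u\geq0$, the lower bound in \eqref{two-sided} gives $Qu\geq0$, and the upper bound gives $\ell(u)\geq\theta(Pu-hu)\geq\theta(Pu-u)$. This proves \eqref{key}. By \eqref{monotone},
$$
r(Q)\leq r\big((1-\theta)P+\theta I\big)\leq(1-\theta)r+\theta<r.
$$

For complex $z$ with $|z|>r(Q)$, define
$$
w_{z}=(z-Q)^{-1}\one=\sum_{n\geq0}\frac{Q^{n}\one}{z^{n+1}},\qquad F(z)=\ell(w_{z})=\sum_{n\geq0}\frac{\ell(Q^{n}\one)}{z^{n+1}}.
$$
The function $F$ is analytic, its coefficients are nonnegative, and it tends to $0$ at infinity. We claim that
\begin{equation}\label{scalar}
z\in\si(P)\quad\Longleftrightarrow\quad F(z)=1\qquad\text{for }|z|>r(Q).
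\end{equation}
Indeed, $z-P=(z-Q)(I-R)$, where $Ru=\ell(u)w_{z}$ satisfies $R^{2}=F(z)R$. If $F(z)\neq1$, then $I-R$ has the inverse $I+R/(1-F(z))$. If $F(z)=1$, then $Rw_{z}=w_{z}\neq0$, and so $Pw_{z}=zw_{z}$.

Choose $z\in\si(P)$ with $|z|=r$. By \eqref{scalar}, $1=|F(z)|\leq F(r)$, so $F(s)=1$ for some real $s\geq r$. Then $s\in\si(P)$, which forces $s=r$. Therefore $Pw_{r}=rw_{r}$, and the series shows that $w_{r}\geq1/r$. Finally, $r$ is isolated in $\si(P)$ by \eqref{scalar}, because the nonconstant analytic function $F-1$ has isolated zeros.
\end{proof}

It remains to check that $r(P)>1$ and to return from $P$ to $L_{\Om}$.

\begin{proof}[{\bf Proof of Theorem \ref{thm-existence}}]
Since $0\leq1-h\leq T(\max_{\ol{\Om}}a_{T}-a_{T})$, condition \eqref{condition} gives $\int_{\Om}(1-h)^{-1}=\infty$. By monotone convergence, there is $\rho>1$ such that $u=1/(\rho-h)$ satisfies $c\int_{\Om}u\geq1$. By \eqref{two-sided},
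$$
Pu\geq hu+1=\rho u.
$$
As $P\geq0$, it follows that $\|P^{n}\|\geq\rho^{n}$ for all $n$, so $r:=r(P)\geq\rho>1$.

By Proposition \ref{prop-perron}, $r$ is isolated in $\si(P)$ and $Pw=rw$ for some strictly positive $w\in X$. Set
$$
\la_{0}=-\frac{\ln r}{T},\qquad\phi(t,\cdot)=e^{\la_{0}t}\Phi(t)w.
$$
Then $(L_{\Om}+\la_{0})[\phi]=0$ and $\phi(T,\cdot)=\phi(0,\cdot)$, so $\phi$ is $T$-periodic. By Proposition \ref{prop-estimate}, $\phi\in\XX_{\Om}^{++}$.

To locate the rest of the spectrum, we verify the usual Floquet inclusion
\begin{equation}\label{floquet}
\la\in\si(-L_{\Om})\quad\Longrightarrow\quad e^{-\la T}\in\si(P).
\end{equation}
Let $g$ be continuous and $T$-periodic. The equation $(L_{\Om}+\la)[v]=g$ is the ordinary differential equation $v'=(A(t)+\la)v-g$ in $X$. Its solutions are $v(t)=e^{\la t}\Phi(t)v(0)+v_{g}(t)$, where $v_{g}$ is the solution with $v_{g}(0)=0$. Such a solution is $T$-periodic if and only if
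$$
(I-e^{\la T}P)v(0)=v_{g}(T).
$$
If $e^{-\la T}\notin\si(P)$, there is thus exactly one periodic solution. It depends boundedly on $g$, because $v_{g}|_{[0,T]}$ does by Gronwall's inequality. This proves \eqref{floquet}.

By \eqref{floquet}, every $\la\in\si(-L_{\Om})$ satisfies $e^{-T\Re\la}\leq r$, that is, $\Re\la\geq\la_{0}$. Hence $\la_{1}(-L_{\Om})=\la_{0}$. If $\la\neq\la_{0}$ is close to $\la_{0}$, then $e^{-\la T}$ is close to $r$ and different from it, so it lies outside $\si(P)$. By \eqref{floquet} again, $\la_{0}$ is isolated in $\si(-L_{\Om})$.
\end{proof}

\begin{remark}\label{rem-RS}
The same argument proves Theorem \ref{thm-RS}. Condition \eqref{condition} served only to show that $r>1$, and by \eqref{floquet} this also follows from $\la_{1}:=\la_{1}(-L_{\Om})<\la_{*}=0$. In that case, an eigenfunction $v$ for $\la_{1}$ is determined by $u=v(0,\cdot)$, and $Pu=ru$ means $(r-Q)u=\ell(u)\one$. So $u$ is a multiple of $w_{r}$, and the eigenspace is one-dimensional.

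Conversely, let $\la_{1}$ have an eigenfunction $v\in\XX_{\Om}^{+}$. Then $u=v(0,\cdot)$ is nonnegative and nonzero, and $Pu=e^{-\la_{1}T}u$. At a point $x_{0}$ with $h(x_{0})=1$, the estimate \eqref{two-sided} gives $(e^{-\la_{1}T}-1)u(x_{0})\geq c\int_{\Om}u>0$. Hence $\la_{1}<0=\la_{*}$.
\end{remark}

\section{Sup-inf characterizations}\label{sec-supinf}

With a positive eigenfunction in hand, one comparison argument gives the second assertion of Theorem \ref{thm-main} and completes its proof.

\begin{theorem}\label{thm-supinf}
Assume {\bf(H1)}, {\bf(H2)} and \eqref{condition}. Then
$$
\la_{1}(-L_{\Om})=\la_{p}(-L_{\Om})=\la_{p}'(-L_{\Om}).
$$
\end{theorem}

\begin{proof}
The eigenfunction of Theorem \ref{thm-existence} is admissible in both lines of \eqref{generalized}, so
$$
\la_{p}'(-L_{\Om})\leq\la_{1}(-L_{\Om})\leq\la_{p}(-L_{\Om}).
$$
Let $\la,\la'\in\R$ and $\psi,\chi\in\XX_{\Om}^{++}$ satisfy $(L_{\Om}+\la)[\psi]\leq0\leq(L_{\Om}+\la')[\chi]$. After multiplying $\chi$ by $\min(\psi/\chi)>0$, we may assume that $v=\psi-\chi$ is nonnegative and vanishes at some $(t_{0},x_{0})\in\R\times\ol{\Om}$. At this point $v_{t}=0$ as well, and therefore
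$$
0\leq D\int_{\Om}J(x_{0}-y)v(t_{0},y)dy=L_{\Om}[v](t_{0},x_{0})\leq(\la'-\la)\psi(t_{0},x_{0}).
$$
Thus $\la\leq\la'$. Taking the supremum over $\la$ and the infimum over $\la'$ gives $\la_{p}(-L_{\Om})\leq\la_{p}'(-L_{\Om})$.
\end{proof}

\end{document}
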